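\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R} \def\Z{\mathbb Z} \def\C{\mathbb C} \def\Q{\mathbb Q}
\def\eb{\partial_{\mathrm e}}

\begin{document}

\title{The finite range property for continued fractions\\
and rationality of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 11J70;
Secondary 11K50, 37A44.}
\footnotetext{\emph{Key words and phrases}: Complex continued fractions,
$\alpha$-Hurwitz algorithms, finite range property, Markov partitions,
rational spheres.}
\renewcommand{\thefootnote}{\arabic{footnote}}

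\begin{abstract}
We prove that the $\alpha$-Hurwitz continued fraction algorithm has the finite
range property if and only if $\alpha$ is rational. This settles a question of
Lukyanenko and Vandehey; the ``if'' part is due to Kalle, S\'elley and
Thuswaldner. The result comes from a criterion that holds in every dimension
$d\geq 2$, and so covers quaternions and octonions as well. For proper
algorithms we show further that if a fundamental set of finite perimeter gives
finite range, then almost all of its essential boundary lies on rational
spheres. We also show that a piecewise spherical boundary either gives finite
range or has a dense orbit.
\end{abstract}

\section{Introduction}

In the continued fraction expansions of complex numbers that go back to
A.~Hurwitz \cite{H}, the partial quotients cannot follow one another freely. A
given initial string confines the remainder to a subset of the unit square,
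called the range of the string. For Hurwitz's algorithm only finitely many
ranges occur. This \emph{finite range property} underlies much of the metric
theory of the algorithm (see \cite{N}, \cite{He}), and it has since been
verified for many other algorithms (see \cite{A}, \cite{ENN}, \cite{LV},
\cite{P}).

Lukyanenko and Vandehey \cite{LV} raised the question of when the property
survives a translation of the square. The resulting algorithms, which appear
already in \cite{DN}, are called $\alpha$-Hurwitz algorithms, $\alpha\in\R^2$
being the position of the upper right corner. On the real line the answer to
such questions is governed by Lagrange's theorem: the admissible strings are
described by a finite automaton exactly when the end points of the fundamental
interval are rational or quadratic \cite{S}. By restricting to the imaginary
axis, it was shown in \cite{LV} that a vertical translation of the square
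destroys finite range unless it is rational or quadratic. Kalle, S\'elley and
Thuswaldner \cite{KST} then gave a partial answer in the other direction, by
proving finite range for all rational $\alpha$. Park \cite{P} has extended this
to a wide class of plane domains bounded by rational circles. These results
leave open the quadratic irrational parameters, as well as irrational
translations in a general direction.

In this paper we complete the answer: no irrational $\alpha$ gives finite range
(Theorem~\ref{thm:hurwitz}). In particular, quadratic parameters behave
differently in $\C$ and in $\R$. The proof works in $\R^d$ for every $d\geq2$,
and shows that a fundamental set bounded by finitely many spheres can have
finite range only if the spheres are rational (Theorem~\ref{thm:nec}). When the
fundamental set lies in a ball of radius less than $1$ we obtain two further
results. The boundary need not be assumed spherical: if it merely has finite
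area, then finite range forces almost all of it onto rational spheres
(Theorem~\ref{thm:rigid}). Also, when a piecewise spherical boundary does not
give finite range, its forward orbit is dense (Theorem~\ref{thm:dense}).

\section{Preliminaries on algorithms and spheres}

Throughout, $d\geq2$, $\Lambda$ is a lattice in $\R^d$ with $|a|^2\in\Z$ for all
$a\in\Lambda$, and $O$ is an orthogonal map with $O\Lambda=\Lambda$. Thus
$2\langle a,b\rangle\in\Z$ for $a,b\in\Lambda$, and $O$ has finite order. We put
$$\iota(x)=Ox/|x|^2,\qquad g_a(x)=\iota(x)-a\quad(a\in\Lambda).$$
Let $G$ be the group of M\"obius maps of $\R^d\cup\{\infty\}$ generated by
$\iota$ and the translations by $\Lambda$. If $\Lambda$ is an imaginary quadratic
order, the ring of Hurwitz quaternions or the ring of Cayley integers, and $O$
is conjugation, then $\iota(x)=1/x$.

By a \emph{fundamental set} we mean a Borel subset $U$ of the closed unit ball
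whose translates by $\Lambda$ partition $\R^d$. It is \emph{proper} if $\bar U$
lies in the open unit ball. The associated algorithm is the map $T$ sending
$x\neq0$ to the unique point $g_a(x)$ that lies in $U$. The \emph{ranges} $R_w$,
indexed by the finite words $w$ over $\Lambda$, are given by
$$R_\emptyset=U,\qquad R_{wa}=g_a(R_w\setminus\{0\})\cap U.$$
Thus for $w$ of length $n$, $R_w$ is the image under $T^n$ of the set of points
of $U$ whose expansion begins with $w$.

\begin{definition}
We say that $U$ has \emph{finite range} if there are only finitely many sets
$R_w$, up to sets of Lebesgue measure zero.
\end{definition}

Let $V=\R\times\R^d\times\R$ and $V_\Z=\Z\times\Lambda\times\Z$. For
$v=(A,B,C)\in V$ put
$$F_v(x)=A|x|^2+2\langle B,x\rangle+C,\qquad \Delta(v)=|B|^2-AC.$$
By a \emph{sphere} we mean the zero set of $F_v$ with $\Delta(v)>0$; hyperplanes
are included. A sphere determines $v$ up to a scalar, and it is called
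\emph{rational} if $v$ can be chosen in $V_\Z$. If $v\neq0$ and
$\Delta(v)\leq0$, then $F_v$ has at most one zero. We write $\mu$ for the
$(d-1)$-dimensional Hausdorff measure. Since $d\geq2$, points are $\mu$-null,
and so is the intersection of two distinct spheres.

For a M\"obius map $g$ let $|g'(x)|$ be its conformal factor at $x$. The
M\"obius group acts linearly on $V$ by the rule
\begin{equation}\label{eq:action}
F_{gv}(gx)=|g'(x)|\,F_v(x).
\end{equation}
Indeed, for the generators $x\mapsto x-a$, $x\mapsto Px/|x|^2$ ($P$ orthogonal)
and $x\mapsto\lambda x$ ($\lambda>0$), this holds with $gv$ equal to
$$(A,\,B+Aa,\,F_v(a)),\qquad (C,\,PB,\,A),\qquad (A/\lambda,\,B,\,\lambda C)$$
respectively, and the general case follows from the chain rule. These formulae
show that the action preserves $\Delta$, and that $G$ preserves $V_\Z$.

Let $(\cdot,\cdot)$ be the bilinear form of $\Delta$, and let
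$\nu(x)=(1,-x,|x|^2)$. Then $F_v(x)=-2(v,\nu(x))$, so \eqref{eq:action} gives
\begin{equation}\label{eq:point}
g\,\nu(x)=|g'(x)|^{-1}\nu(gx).
\end{equation}
In particular the action is faithful. Hence only finitely many elements of $G$
have operator norm below a given bound.

Let $e=(0,0,1)$. By \eqref{eq:action}, $1/|g'|$ is the polynomial $F_{g^{-1}e}$.
We denote its leading coefficient by $q(g)$. As $q(g)=-2(g^{-1}e,e)$, we have
$q(g)=q(g^{-1})$. As $\Delta(g^{-1}e)=0$, the polynomial is either constant or
of the form $q(g)|x-p|^2$. Therefore
\begin{equation}\label{eq:lip}
|g'|^{-1/2}\ \text{ is Lipschitz with constant }\ q(g)^{1/2}.
\end{equation}

Points of the boundary will have to be followed along expansions that need not
be the ones chosen by $T$. For this we use the iteration sequences of
\cite{DN} and \cite{D}, written here in terms of remainders. An \emph{iteration
sequence} for $x$ is a finite or infinite sequence $x=x_0,x_1,\dots$ in the
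closed unit ball such that $x_{n+1}=g_{a_{n+1}}(x_n)$, with $a_{n+1}\in\Lambda$.
We associate to it
$$\gamma_n=g_{a_n}\circ\cdots\circ g_{a_1}\in G,\qquad
D_n=|\gamma_n'(x)|=\prod_{j<n}|x_j|^{-2}.$$

\begin{proposition}\label{prop:iter}
Let $\{x_n\}$ be an infinite iteration sequence for $x$.

i) If $|x_n|<1$ for all $n$, then $D_n\to\infty$.

ii) If $|x_n|\leq r<1$ for all $n$, and $K=(1-r^2)^{-1}$, then
$q(\gamma_n)\leq K^2D_n$ and $q(\gamma_{n+1})\leq4K^2D_n$ for all $n$. Moreover
$x\notin\Q\Lambda$.
\end{proposition}

\begin{proof}
i) Suppose that the increasing sequence $D_n$ is bounded. Then $|x_n|\to1$, and
the vectors $\epsilon_n=\iota(x_n)-Ox_n$ satisfy $\sum|\epsilon_n|<\infty$. Put
$$z_n=x_n+\sum_{j\geq n}O^{n-j-1}\epsilon_j.$$
Then $z_n-x_n\to0$ and $z_{n+1}=Oz_n-a_{n+1}$. Thus $z_n$ is bounded and lies in
$O^nz_0+\Lambda$, so it takes finitely many values. Hence, for all large $n$,
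$|z_n|=1$ and $z_{n+1}=g_{a_{n+1}}(z_n)$. For these $n$,
$$|x_{n+1}-z_{n+1}|=\frac{|x_n-z_n|}{|x_n||z_n|}\geq|x_n-z_n|.$$
Since $x_n-z_n\to0$, we get $x_n=z_n$ for large $n$, contrary to $|x_n|<1$.

ii) Let $q_n=q(\gamma_n)$; this is the first coordinate of $\gamma_ne$. We have
$q_{n+1}=F_{\gamma_ne}(0)$, and $F_{\gamma_ne}(x_n)=D_n$ by \eqref{eq:action}.
Applying \eqref{eq:lip} to $\gamma_n^{-1}$ we get
$$\sqrt{q_{n+1}}\leq\sqrt{D_n}+|x_n|\sqrt{q_n}.$$
So $s_n=\sqrt{q_n/D_n}$ satisfies $s_0=0$ and $s_{n+1}\leq1+r^2s_n$. Hence
$s_n\leq K$, and $\sqrt{q_{n+1}}\leq(1+K)\sqrt{D_n}\leq2K\sqrt{D_n}$. Finally, if
$x\in\Q\Lambda$ then $k\nu(x)\in V_\Z$ for some integer $k\geq1$. By
\eqref{eq:point}, $k/D_n$ is then an integer for every $n$, contradicting (i).
\end{proof}

Statements like (i) occur in the convergence proofs of \cite{DN} and
\cite{LV2}.

The \emph{essential boundary} $\eb R$ of a measurable set $R$ consists of the
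points at which $R$ has neither Lebesgue density $0$ nor density $1$. It is a
Borel subset of $\partial R$. It is unchanged when $R$ is altered by a null set,
and it is respected by local diffeomorphisms. We put
$$E=\bigcup_w\eb R_w\subset\bar U.$$

\begin{proposition}\label{prop:E}
i) For every $x\in E\setminus\{0\}$ there is $a\in\Lambda$ with $g_a(x)\in E$.
Hence every point of $E$ outside the countable set $G\cdot0$ has an infinite
iteration sequence contained in $E$.

ii) For all $w$ and $a$ we have
$\eb R_{wa}\subset\eb U\cup g_a(\eb R_w\setminus\{0\})$.

iii) If $U$ has finite range, then $E$ is contained in the union of finitely
many sets $g(\eb U)$, $g\in G$.
\end{proposition}

\begin{proof}
i) Let $x\in\eb R_w$, $x\neq0$. The set $\iota(R_w\setminus\{0\})$ has neither
density $0$ nor density $1$ at $\iota(x)$. It is the union of the sets
$R_{wa}+a$, and only finitely many of them meet a bounded neighbourhood of
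$\iota(x)$. None of them has density $1$ at $\iota(x)$, and they cannot all have
density $0$. Hence $g_a(x)\in\eb R_{wa}$ for some $a$.

ii) The essential boundary of an intersection of two sets lies in the union of
their essential boundaries. Also, $g_a$ is a diffeomorphism of
$\R^d\setminus\{0\}$ onto $\R^d\setminus\{-a\}$, and $g_a(R_w\setminus\{0\})$
avoids a neighbourhood of $-a$. The inclusion follows.

iii) In this case $E$ is the union of finitely many sets $\eb R_w$, and we apply
(ii) repeatedly to each of them.
\end{proof}

\section{Finite range for rational boundaries}

We begin with the sufficient condition.

\begin{definition}
A fundamental set $U$ has \emph{rational boundary} if it agrees, up to a null
set, with a union of connected components of the complement of finitely many
rational spheres. It is \emph{expanding} if there is $r<1$ such that
$|x|\,|g_a(x)|\leq r$ whenever $x$ and $g_a(x)$ both lie in $\bar U$.
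\end{definition}

Clearly a proper fundamental set is expanding.

\begin{theorem}\label{thm:suff}
An expanding fundamental set with rational boundary has finite range.
\end{theorem}

\begin{proof}
Let $U^0$ be the open set as in the definition; its closure lies in $\bar U$.
Define $R_w^0$ from $U^0$ by the same recursion as $R_w$, so that $R_w^0$ and
$R_w$ differ by a null set. By induction, every point of $\partial R_w^0$ is the
last term of an iteration sequence $x_0,\dots,x_n$ in $\bar U$ with
$x_0\in\partial U^0$. We have $F_v(x_0)=0$ for one of finitely many fixed
$v\in V_\Z$ with $\Delta=\Delta(v)>0$.

Write $\gamma_jv=(A_j,B_j,C_j)$. Since $F_{\gamma_jv}(x_j)=0$, we have
$$|A_jx_j+B_j|^2=\Delta,\qquad
C_j=A_j|x_j|^2-2\langle A_jx_j+B_j,x_j\rangle.$$
As $A_{j+1}=C_j$, this gives $|A_{j+1}|\leq|x_j|^2|A_j|+2\sqrt\Delta$, and hence
$|A_{j+2}|\leq r^2|A_j|+4\sqrt\Delta$. So $A_j$ is bounded in terms of $v$ and
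$r$ alone, and by the displayed relations so are $B_j$ and $C_j$. As
$\gamma_nv\in V_\Z$, only finitely many vectors $\gamma_nv$ can occur.

Thus all the sets $\partial R_w^0$ lie in one finite union of spheres. Its
complement has finitely many components, and each $R^0_w$ is, up to a null set, a
union of some of them.
\end{proof}

\begin{remark}
For complex continued fractions this theorem and its proof are known; see
\cite{ENN}, \cite{KST}, \cite{P}, and \cite{BG} for an earlier use of such bounds
for circles. In higher dimensions finite range was proved in \cite{LV} for the
Voronoi cells of lattices that are generated by unit vectors and satisfy a
remoteness condition. The argument above shows that these two hypotheses are not
needed for finite range.
\end{remark}

\section{A converse Lagrange theorem for spheres}

A number whose remainders take finitely many values is quadratic. We now prove a
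statement of this kind for a sphere whose images take finitely many values. The
conclusion is stronger, because the recurrence is available at many points of
the sphere at once.

\begin{proposition}\label{prop:rec}
Let $S$ be a sphere and let $X\subset S$ satisfy $\mu(X)>0$. Suppose that every
$x\in X$ has an infinite iteration sequence for which $D_n\to\infty$ and the
spheres $\gamma_nS$ are finite in number. Then $S$ is rational.
\end{proposition}

\begin{proof}
Let $S$ be defined by $v$, with $\Delta(v)=1$. Put
$$H=\{g\in G\mid gv=v\},\qquad W=\{u\in V\mid hu=u\text{ for all }h\in H\}.$$
Then $v\in W$. In a basis of $V_\Z$ the elements of $H$ are integer matrices, so
$W$ is spanned by vectors of $V_\Z$. It therefore suffices to prove that
$W=\R v$.

Let $u\in W$ and $x\in X$. Each sphere is defined by just two vectors with
$\Delta=1$. So there is $m$ such that $\gamma_nv=\gamma_mv$ for infinitely many
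$n$. For these $n$ we have $\gamma_m^{-1}\gamma_n\in H$, and hence
$\gamma_nu=\gamma_mu$. By \eqref{eq:action},
$$D_nF_u(x)=F_{\gamma_mu}(x_n).$$
The right side is bounded and $D_n\to\infty$, so $F_u(x)=0$. Thus $F_u$ vanishes
on a subset of $S$ of positive measure, which forces $u\in\R v$.
\end{proof}

We also need the following elementary observation.

\begin{proposition}\label{prop:piece}
Suppose that $\partial U$ is contained in finitely many spheres, and that $U$
does not have rational boundary. Then $\eb U$ contains a nonempty relatively
open subset of an irrational sphere.
\end{proposition}

\begin{proof}
Suppose not. Let $Z$ be the union of the pairwise intersections of the given
spheres, and let $Y$ be a component of the complement of the rational ones among
them. Since $Z$ has codimension at least $2$, the set $Y\setminus Z$ is
connected.

Off the spheres, the indicator function of $U$ is locally constant. Near a point
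of $Y\setminus Z$ on one of the spheres it is constant on each side. The two
values agree, since otherwise a piece of that irrational sphere would lie in
$\eb U$. So the function is almost everywhere constant on $Y$. As this holds for
every $Y$, $U$ has rational boundary, a contradiction.
\end{proof}

\begin{theorem}\label{thm:nec}
Let $U$ be a fundamental set, not necessarily proper, whose boundary is
contained in finitely many spheres. If $U$ has finite range, then it has
rational boundary.
\end{theorem}

\begin{proof}
Suppose not. By Proposition~\ref{prop:piece} there is an irrational sphere $S$
with $\mu(S\cap E)>0$. By Proposition~\ref{prop:E}(iii), $E$ is covered by a
finite family $\mathcal S$ of spheres. We add the unit sphere to $\mathcal S$.

Remove from $S\cap E$ the set $G\cdot0$, and also the points lying on any sphere
$gS'\neq S$ with $g\in G$ and $S'\in\mathcal S$. These form countably many
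$\mu$-null sets, so the remaining set $X$ has positive measure.

Let $x\in X$, and let $\{x_n\}$ be an infinite iteration sequence for $x$ in $E$.
If $x_n\in S'\in\mathcal S$, then $x\in\gamma_n^{-1}S'$, and so
$\gamma_nS=S'$ by the choice of $X$. It follows that $\gamma_nS\in\mathcal S$
for all $n$. It also follows that $|x_n|<1$, since the unit sphere is rational
and $\gamma_nS$ is not. By Proposition~\ref{prop:iter}(i), $D_n\to\infty$. Now
Proposition~\ref{prop:rec} shows that $S$ is rational, a contradiction.
\end{proof}

\begin{remark}
That a circle with a large stabiliser in a Bianchi group is rational is a
familiar fact; see \cite{M}. The hypothesis $d\geq2$ is essential in
Proposition~\ref{prop:rec}. For $d=1$ a sphere is a pair of points, and the
vanishing of $F_u$ at one of them does not determine $u$. This leaves room for
the quadratic end points in \cite{S}.
\end{remark}

\section{Fundamental sets of finite perimeter}

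In this section we drop the assumption that the boundary is spherical. We first
show that an iteration sequence reproduces, up to finitely many possibilities,
every element of $G$ that magnifies a neighbourhood of its initial point with
bounded distortion.

\begin{proposition}\label{prop:finite}
Given $0<r<1$ and $L\geq1$, there is a finite set $\Phi\subset G$ with the
following property. Let $\{y_n\}$ be an infinite iteration sequence for $y$ with
$|y_n|\leq r$ for all $n$, and let $g\in G$ satisfy
$$|gy|\leq L,\qquad |g'(y)|\geq1,\qquad q(g)\leq L|g'(y)|.$$
Then $\gamma_j\in\Phi g$ for some $j$. In particular $gy\in\Phi^{-1}y_j$.
\end{proposition}

\begin{proof}
For $M\geq1$ let $\mathcal K_M$ be the set of M\"obius maps $k$ with
$$|k(0)|\leq M,\qquad M^{-1}\leq|k'(0)|\leq M,\qquad q(k)\leq M.$$
These maps and their inverses are uniformly bounded as operators on $V$. Indeed,
on the ball $|\zeta|\leq1/(2M)$ we have $4/(9M)\leq|k'|\leq4M$ by
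\eqref{eq:lip}, and hence $|k|\leq M+2$. So for $v$ in a bounded set, the
polynomial $F_{k^{-1}v}=(F_v\circ k)/|k'|$ is uniformly bounded on this ball,
and therefore so are its coefficients. This bounds $k^{-1}$. It also bounds $k$,
which is the adjoint of $k^{-1}$ with respect to $(\cdot,\cdot)$.

Let $D=|g'(y)|$ and $\sigma(\zeta)=y+\zeta/D$. For every M\"obius map $h$ we have
$q(h\sigma)=q(h)/D$. In particular $g\sigma\in\mathcal K_L$. Choose $m$ with
$D_m\leq D<D_{m+1}$, and write
$$u=(\gamma_{m+1}\sigma)^{-1}e=(A,B,C).$$
Then $C=D/D_{m+1}$ and $|B|^2=AC$. By Proposition~\ref{prop:iter}(ii),
$0\leq A\leq4K^2D_m/D$. On the other hand, $(g\sigma)u=g\gamma_{m+1}^{-1}e$ is a
nonzero vector of $V_\Z$, so $u$ cannot be arbitrarily short. Hence
$$\max\{D_m/D,\ D/D_{m+1}\}\geq c$$
for some $c\in(0,1]$ depending only on $\Lambda$, $r$ and $L$.

Thus $c\leq D_j/D\leq c^{-1}$ for $j=m$ or $j=m+1$. For this $j$,
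Proposition~\ref{prop:iter}(ii) gives $\gamma_j\sigma\in\mathcal K_M$ with
$M=K^2/c$. Therefore $\gamma_jg^{-1}=(\gamma_j\sigma)(g\sigma)^{-1}$ is an
element of $G$ of bounded norm, and there are only finitely many of these.
\end{proof}

We recall the following result of De Giorgi and Federer (see
\cite[Chapter~5]{EG}). A bounded measurable set $U$ has finite perimeter if and
only if $\mu(\eb U)<\infty$, and in that case $\eb U$ is covered, up to a
$\mu$-null set, by countably many $C^1$ hypersurfaces. This applies, for
instance, to every plane domain bounded by finitely many rectifiable curves.

\begin{theorem}\label{thm:rigid}
Let $U$ be a proper fundamental set of finite perimeter. If $U$ has finite
range, then $\mu$-almost every point of $\eb U$ lies on a rational sphere.
Moreover, these spheres can be taken from finitely many $G$-orbits.
\end{theorem}

\begin{proof}
We prove the assertion for the larger set $E$. Let $\bar U\subset\bar B(0,r)$
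with $r<1$, let $K=(1-r^2)^{-1}$, and let $\Phi$ be as in
Proposition~\ref{prop:finite} for $L=3K^2$. Put
$$E^*=\bar B(0,3)\cap\bigcup_{\phi\in\Phi}\phi^{-1}E.$$
A M\"obius map is Lipschitz on any bounded set on which it is bounded. By
Proposition~\ref{prop:E}(iii) it follows that $\mu(E)$ and $\mu(E^*)$ are finite,
and that almost all of $E$ is covered by countably many $C^1$ hypersurfaces.

Consider a Borel set $X\subset E\setminus G\cdot0$ of positive measure that lies
in a $C^1$ hypersurface, and let $x\in X$ be a density point of $X$ in that
hypersurface. Choose an infinite iteration sequence for $x$ in $E$, and let
$B_n$ be the ball with centre $x$ and radius $1/(2KD_n)$. By \eqref{eq:lip} and
Proposition~\ref{prop:iter}(ii), for $y\in B_n$ we have
$$\tfrac49D_n\leq|\gamma_n'(y)|\leq4D_n,\qquad |\gamma_ny|\leq3,\qquad
q(\gamma_n)\leq3K^2|\gamma_n'(y)|.$$
Each $y\in X\cap B_n$ has its own infinite iteration sequence in $E$. For large
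$n$, Proposition~\ref{prop:finite} applies to that sequence with $g=\gamma_n$,
and shows that $\gamma_ny\in E^*$. Since $x$ is a density point, we conclude
that for all large $n$
\begin{equation}\label{eq:blow}
\gamma_n(X\cap B_n)\subset E^*\quad\text{and}\quad
\mu(\gamma_n(X\cap B_n))\geq c_0,
\end{equation}
where $c_0>0$ depends only on $d$ and $K$.

Let $\mathcal S$ be the family of spheres that meet $E^*$ in measure at least
$c_0$. It is finite, since $\mu(E^*)<\infty$. Let $S$ be any sphere with
$\mu(S\cap E)>0$, and take $X=(S\cap E)\setminus G\cdot0$. By \eqref{eq:blow},
for almost every $x\in X$ we have $\gamma_nS\in\mathcal S$ for all large $n$. So
$S$ is in the $G$-orbit of a member of $\mathcal S$, and by
Proposition~\ref{prop:rec} it is rational. Let $N$ be the union of $G\cdot0$ and
the $G$-orbits of all such spheres $S$. It remains to prove that
$\mu(E\setminus N)=0$.

Suppose not. Then we can take $X\subset E\setminus N$ as above, with a density
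point $x$. Let $P$ be the tangent hyperplane at $x$ of the hypersurface
containing $X$. The points of $X\cap B_n$ are within $o(1/D_n)$ of $P\cap B_n$.
So the points of $\gamma_n(X\cap B_n)$ are within $o(1)$ of
$\gamma_n(P\cap B_n)$.

Let the sphere $\gamma_nP$ be defined by a vector $v_n$ of Euclidean length $1$,
and pass to a subsequence along which $v_n\to v$. The polynomials $F_{v_n}$ are
uniformly Lipschitz on $\bar B(0,3)$ and converge uniformly there. Hence the
supremum of $|F_v|$ on $\gamma_n(X\cap B_n)$ tends to $0$. Since $N$ is
$G$-invariant, \eqref{eq:blow} now gives
$$\mu\{z\in E^*\setminus N\mid |F_v(z)|\leq\epsilon\}\geq c_0
\qquad\text{for every }\epsilon>0.$$
As $\mu(E^*)<\infty$, the same holds for $\epsilon=0$. So the zero set of $F_v$
is a sphere $S$ with $\mu((S\cap E^*)\setminus N)>0$. But then
$\mu(\phi S\cap E)>0$ for some $\phi\in\Phi$, and hence $S\subset N$. This
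contradiction proves the theorem.
\end{proof}

\begin{corollary}
Let $U$ be a proper fundamental set with finite perimeter and finite range. Then
every connected real analytic hypersurface that meets $\eb U$ in a set of
positive measure is contained in a rational sphere.
\end{corollary}

\begin{proof}
There are countably many rational spheres, so one of them meets the hypersurface
in a set of positive measure. Its equation then holds on the whole hypersurface,
by analyticity.
\end{proof}

\begin{remark}
The idea of magnifying an invariant boundary at a point where it has a tangent
is that of Bowen \cite{B1}, \cite{B2}. Here the boundary may be cut at every step
of the algorithm, and the partial quotients are unbounded.
Proposition~\ref{prop:finite} deals with both difficulties.
\end{remark}

\section{Shifted nearest integer algorithms}

We now apply the preceding results to the algorithms described in the
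introduction. Let $\Lambda=\Z[i]$ and $\iota(z)=1/z$. For
$\alpha=(\alpha_1,\alpha_2)\in\R^2$, the $\alpha$-Hurwitz algorithm is the one
given by
$$U_\alpha=\{z\in\C\mid \alpha_1-1\leq\operatorname{Re}z<\alpha_1,\
\alpha_2-1\leq\operatorname{Im}z<\alpha_2\}.$$
We allow every $\alpha$ for which $U_\alpha$ lies in the closed unit disc. This
includes all the parameters considered in \cite{KST}.

\begin{theorem}\label{thm:hurwitz}
The $\alpha$-Hurwitz algorithm has finite range if and only if $\alpha\in\Q^2$.
\end{theorem}

\begin{proof}
The essential boundary of $U_\alpha$ consists of its four sides. The lines
$\operatorname{Re}z=t$ and $\operatorname{Im}z=t$ are rational exactly when
$t\in\Q$. So $U_\alpha$ has rational boundary if and only if $\alpha\in\Q^2$, and
the necessity follows from Theorem~\ref{thm:nec}.

The sufficiency is the theorem of \cite{KST}. To deduce it from
Theorem~\ref{thm:suff}, suppose that $U_\alpha$ is not expanding. By compactness
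there are $z,z'\in\bar U_\alpha$ of modulus $1$ with $z'-\bar z\in\Z[i]$. Both
are vertices of the square, so $z'-z\in\Z[i]$, and hence
$2\operatorname{Im}z\in\Z$. Since the horizontal sides lie in the closed unit
disc, we have $0<\alpha_2<1$. Therefore $\operatorname{Im}z=\pm\frac12$ and
$\operatorname{Re}z=\pm\frac{\sqrt3}2$, so $\alpha\notin\Q^2$.
\end{proof}

\begin{remark}
Suppose that $U_\alpha$ has a finite measurable partition such that the image of
each piece under each branch of $T$ is a union of pieces, up to a null set. Then
every range is such a union. So for $\alpha\notin\Q^2$ there is no finite Markov
partition of this kind, however irregular the pieces are allowed to be.
\end{remark}

The same answer holds for the Eisenstein integers and the other Euclidean
imaginary quadratic rings, for the Hurwitz quaternions and for the Cayley
integers. All of these are covered by the following.

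\begin{corollary}
Let $\Lambda$ and $\iota$ be as in Section~2, let $\Pi$ be the closed Voronoi
cell of $\Lambda$, and let $\beta\in\R^d$ be such that $\Pi+\beta$ lies in the
open unit ball. Then a fundamental set $U\subset\Pi+\beta$ has finite range if
and only if $\beta\in\Q\Lambda$.
\end{corollary}

\begin{proof}
The facets of $\Pi+\beta$ lie in hyperplanes $2\langle x-\beta,a\rangle=|a|^2$,
where $a$ runs over a subset of $\Lambda$ that spans $\R^d$. Such a hyperplane is
rational exactly when $\langle\beta,a\rangle\in\Q$. Since the inner product is
rational on $\Lambda$, this holds for all the facets if and only if
$\beta\in\Q\Lambda$. Now apply Theorems~\ref{thm:suff} and~\ref{thm:nec}.
\end{proof}

\section{Density of the orbit of the boundary}

It was shown in \cite{LV} that, for piecewise spherical boundaries, finite range
is equivalent to a finiteness condition on the forward orbit of the boundary. We
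show finally that when finite range fails, this orbit is dense.

\begin{theorem}\label{thm:dense}
Let $U$ be a proper fundamental set whose boundary is contained in finitely many
spheres. If $U$ does not have finite range, then the closure of
$\bigcup_{n\geq0}T^n(\partial U)$ contains the interior of $U$. In particular
this holds for every proper $U_\alpha$ with $\alpha\notin\Q^2$.
\end{theorem}

We use the following theorem of Shah \cite{Sh}. Let $G_0$ be a torsion-free
lattice of orientation-preserving isometries of the hyperbolic space
$\R^d\times(0,\infty)$. Let $\psi:[0,1]\to\R^d$ be a nonconstant analytic curve,
and let $\xi_t(s)$ be the downward unit tangent vector at $(\psi(s),\exp(-t))$.
Then at least one of the following holds:

a) as $t\to\infty$, the curves $\xi_t$ become equidistributed in the unit
tangent bundle of the quotient manifold;

b) $\psi$ lies in the boundary of a proper totally geodesic subspace whose
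stabiliser in $G_0$ acts on it with finite covolume.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By Proposition~\ref{prop:E}(ii) we have
$\eb R_{wa}\subset\partial U\cup T(\eb R_w\setminus\{0\})$. So $E$ is contained
in the orbit of $\partial U$, and it suffices to prove the assertion for $E$.

Let $\bar U\subset\bar B(0,r)$ with $r<1$. The group $G$ is discrete, and we
extend its action to the hyperbolic space. If $x\in U$ and
$h^2\leq(1-r^2)/2$, then $\iota$ multiplies the height of the point $(x,h)$ by at
least $2/(1+r^2)>1$. Hence every orbit meets the set of $(x,h)$ with $x\in U$ and
$h^2>(1-r^2)/2$, which has finite volume. So $G$ is a lattice. By Selberg's lemma
it has a subgroup $G_0$ of finite index as in Shah's theorem.

We first show that $\bar E$ has an interior point. By Theorem~\ref{thm:suff} and
Proposition~\ref{prop:piece}, $E$ contains a relatively open piece of an
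irrational sphere $S$, defined by a vector $v$. Choose an analytic curve $\psi$
in this piece that lies on no other sphere. If (b) held, the subspace would have
boundary $S$. The stabiliser of $v$ in $G_0$ would then act on $v^\perp$ as a
lattice in $O(d,1)$, and so would fix no nonzero vector of $v^\perp$, by the
Borel density theorem. Its space of fixed vectors would be $\R v$, and $S$ would
be rational, as in the proof of Proposition~\ref{prop:rec}. Hence (a) holds.

Let $|z|\leq1$. By (a) there are $t_k\to\infty$, $s_k\in[0,1]$ and $h_k\in G_0$
such that $h_k\xi_{t_k}(s_k)$ tends to the downward unit vector at $(z,1)$.
Moving $s_k$ slightly, we may assume that $y_k=\psi(s_k)\notin G\cdot0$. Put
$\sigma_k(\zeta)=y_k+\exp(-t_k)\zeta$. Along a subsequence, $h_k\sigma_k$
converges to a Euclidean isometry taking $0$ to $z$. Hence
$$h_ky_k\to z,\qquad \exp(-t_k)|h_k'(y_k)|\to1,\qquad \exp(-t_k)q(h_k)\to0.$$
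By Propositions~\ref{prop:E}(i) and~\ref{prop:finite}, with $L=2$, we get
$h_ky_k\in\Phi^{-1}E$ for large $k$. Thus the finitely many closed sets
$\phi^{-1}\bar E$, $\phi\in\Phi$, cover the unit ball. One of them has an
interior point, and therefore so has $\bar E$.

By a cone at $p$ we mean a set $\{p+\lambda\theta\mid0<\lambda<\delta,\
\theta\in\Theta\}$, where $\delta>0$ and $\Theta$ is a nonempty open set of unit
vectors. Suppose that $\bar E$ contains a cone at $p\neq0$. Its image under
$\iota$ contains a cone at $\iota(p)$. Near $\iota(p)$, the boundaries of the
tiles $U+a$ lie in finitely many spheres. Choosing a direction tangent to none of
those through $\iota(p)$, we find a smaller cone $Y$ at $\iota(p)$ in the
interior of a single tile $U+a$. If $x\in E$ and $\iota(x)\in Y$, then $a$ is the
only $b\in\Lambda$ with $g_b(x)\in\bar U$. So $g_a(x)\in E$, by
Proposition~\ref{prop:E}(i). Hence $\bar E$ contains the cone $Y-a$ at $g_a(p)$.

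Start with a point $p\in\Q\Lambda$ in the interior of $\bar E$, and repeat this
step. The vertices form an iteration sequence in $\bar B(0,r)$, which cannot be
infinite by Proposition~\ref{prop:iter}(ii). So $\bar E$ contains a cone at $0$.
The image of this cone under $\iota$ contains arbitrarily large balls, and hence
a whole tile $U+a$. Applying Proposition~\ref{prop:E}(i) once more, as above, we
conclude that $\bar E$ contains the interior of $U$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} A. Abrams, Finite partitions for several complex continued fraction
algorithms, arXiv:1911.01999.

\bibitem{BG} W. Bosma and D. Gruenewald, Complex numbers with bounded partial
quotients, J. Aust. Math. Soc. 93 (2012), 9--20.

\bibitem{B1} R. Bowen, Markov partitions are not smooth, Proc. Amer. Math. Soc.
71 (1978), 130--132.

\bibitem{B2} R. Bowen, Hausdorff dimension of quasi-circles, Publ. Math. IH\'ES
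50 (1979), 11--25.

\bibitem{D} S.G. Dani, Continued fraction expansions for complex numbers -- a
general approach, Acta Arith. 171 (2015), 355--369.

\bibitem{DN} S.G. Dani and A. Nogueira, Continued fractions for complex numbers
and values of binary quadratic forms, Trans. Amer. Math. Soc. 366 (2014),
3553--3583.

\bibitem{ENN} H. Ei, H. Nakada and R. Natsui, On the ergodic theory of maps
associated with the nearest integer complex continued fractions over imaginary
quadratic fields, Discrete Contin. Dyn. Syst. 43 (2023), 3883--3924.

\bibitem{EG} L.C. Evans and R.F. Gariepy, Measure Theory and Fine Properties of
Functions, CRC Press, 1992.

\bibitem{He} D. Hensley, Continued Fractions, World Scientific, 2006.

\bibitem{H} A. Hurwitz, \"Uber die Entwicklung complexer Gr\"ossen in
Kettenbr\"uche, Acta Math. 11 (1887), 187--200.

\bibitem{KST} C. Kalle, F.M. S\'elley and J.M. Thuswaldner, A finiteness
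condition for complex continued fraction algorithms, arXiv:2406.18689.

\bibitem{LV} A. Lukyanenko and J. Vandehey, Serendipitous decompositions of
higher-dimensional continued fractions, arXiv:2303.02249.

\bibitem{LV2} A. Lukyanenko and J. Vandehey, Convergence of improper Iwasawa
continued fractions, Int. J. Number Theory 20 (2024).

\bibitem{M} C. Maclachlan, Fuchsian subgroups of the groups $PSL_2(O_d)$, in:
Low-dimensional Topology and Kleinian Groups, London Math. Soc. Lecture Note Ser.
112, Cambridge Univ. Press, 1986, 305--311.

\bibitem{N} H. Nakada, On the Kuzmin's theorem for the complex continued
fractions, Keio Engrg. Rep. 29 (1976), 93--108.

\bibitem{P} K. Park, Finite Markov partitions and conformal graph-directed Markov
systems for complex continued fractions, arXiv:2612.40070.

\bibitem{Sh} N.A. Shah, Limiting distributions of curves under geodesic flow on
hyperbolic manifolds, Duke Math. J. 148 (2009), 251--279.

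\bibitem{S} J. Shallit, Description of generalized continued fractions by finite
automata, in: Number Theory and Related Fields, Springer Proc. Math. Stat. 43,
Springer, 2013, 321--339.

\end{thebibliography}

\end{document}
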